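\documentclass[12pt,aps,pre]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gradual Regime Shifts in Fairy Circles as Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A patterned ecosystem need not change its state all at once. Simulations of a model for the Namibian fairy circles have suggested that it can pass through a long sequence of stable hybrid states, part patterned and part uniform. We prove that such gradual regime shifts occur in this model, in two dimensions, and determine their course exactly. We keep the published kinetic parameters, take soil-water diffusion to be fast, and add a weak periodic ripple to the rainfall. The ripple binds the circles into stable hexagonal clusters of any size. A suitably tuned wet spell then removes precisely those circles that have fewer than $k$ neighbors, where $k$ is set by its duration. The shift to uniform vegetation is therefore a bootstrap percolation process. This decides which patterns are immune, which defects spread, and how many wet spells a shift takes.
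\end{abstract}
\maketitle

Ecosystems with alternative stable states can be moved from one state to another by modest changes in climate \cite{Scheffer}. When one of the states is a spatial pattern, the transition may proceed piece by piece, through hybrid states in which patterned and uniform domains coexist \cite{Bel}. Whether a shift is abrupt or gradual then depends on what happens at the edges and defects of the pattern.

Zelnik, Meron and Bel \cite{ZMB} examined this possibility for the fairy circles of Namibia, which are bare gaps in a grass cover. They computed hybrid states of a biomass--water model and related them to satellite images. In their simulations, repeated spates (wet spells) erased a slightly imperfect gap pattern step by step but left a perfect one intact, and repeated droughts produced the opposite shift. The evidence was numerical, and it gave no rule for which gaps disappear in a given spate.

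Related work has explained parts of this picture. The one-dimensional localized states of the model have been classified by numerical continuation \cite{AlSaadi}, and stepwise depinning under periodic forcing has been analyzed asymptotically for the Swift--Hohenberg equation \cite{Gandhi}. The successive loss of vegetation pulses has been described by a formal reduction in one dimension \cite{Bastiaansen}. For related dryland models there are existence proofs for one-dimensional patterns \cite{Jaibi} and for a single circular gap \cite{Byrnes}; the gaps of Ref.~\cite{Byrnes} are large, and formal analysis shows them to be unstable. Individual stable planar states of the Swift--Hohenberg equation have been verified by computer-assisted proof \cite{CAP}. To our knowledge, neither stable planar clusters of arbitrary size nor a cascade through them has been established for the fairy circle model.

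In this paper, we analyze the partial differential equations of Ref.~\cite{ZMB} on the plane, with two aims. The first is to prove that stable hybrid states exist and that repeated spates drive a gradual regime shift through them. The second is to find the exact law of this shift. Our results concern the shift toward uniform vegetation, in an asymptotic regime specified below.

\section{Model}
In the dimensionless form of Ref.~\cite{ZMB}, the biomass $b$ and soil water $w$ obey
\begin{equation}\label{model}
\begin{aligned}
\partial_t b&=\Delta b+f(b,w), & f&=\lambda wb(1+\eta b)^2(1-b)-b,\\
\partial_t w&=\delta\Delta w+p(t)-wh(b), & h&=\nu(1-\rho b)+\lambda b(1+\eta b)^2 .
\end{aligned}
\end{equation}
Here $p$ is the precipitation rate and $\delta$ is the ratio of water diffusion to biomass dispersal. The constants $\lambda,\eta,\nu,\rho$ measure uptake, root-to-shoot ratio, evaporation and shading. We use the values estimated there for the Namibian grassland,
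\[
\lambda=16/35,\qquad \eta=14/5,\qquad \nu=10/7,\qquad \rho=7/10 .
\]
With $u=(b,w)$, $\D=\operatorname{diag}(1,\delta)$ and unit vectors $e_1,e_2$, we write \eqref{model} as $\partial_tu=\D\Delta u+F(u)+pe_2$, for $x\in\mathbb R^2$. The landscape is homogeneous, and so is the rainfall,
\begin{equation}\label{rain}
p(t)=p_A+A\cos\omega t+\tilde p(t).
\end{equation}
The second term is a weak ripple. We take $3\le\omega\le4$, which corresponds to periods of about 55 to 73 days. The last term switches between normal conditions and spates.

\section{Results}
We first describe the states. For large $\delta$, small $A$ and $\tilde p=0$, there is a mean rainfall $p_A$ at which a single gap undergoes a saddle-node (fold) bifurcation. We write this time-periodic gap as $\bar u(t)+V(t,x)$, where $\bar u$ is the stable uniform vegetation and $V$ is radial and exponentially localized. Let $\Omega$ be a subset of the triangular lattice of unit spacing. The hybrid state with gap set $\Omega$ is
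\[
u_\Omega=\bar u(t)+\sum_{j\in\Omega}V(t,x-X_j),
\]
with centers $X_j$ near $\ell j$. Neighboring gaps interact with a strength $J>0$ proportional to $\ell^{-1/2}e^{-\ell\re\mu}$, where $\mu$ is a nonreal decay exponent.

We call a finite $\Omega$ \emph{rigid} if every displacement that preserves the distances between neighbors to first order is an infinitesimal Euclidean motion. The empty set and single sites are rigid. So is the lattice hexagon $\mathsf H_n$ of side $n$, since it is built from triangles that share edges.

Next, we specify the spates. Let $\kappa_1,\kappa_2>0$ be the coefficients of the fold (Proposition~\ref{p1}), let $\Theta$ be a large constant, and fix $k\in\{1,\dots,6\}$. Under normal conditions $\tilde p=-\Theta^4J/\kappa_1$. During a spate $\tilde p=\Theta J/\kappa_1$, and each spate lasts
\begin{equation}\label{tk}
t_k=\frac{\pi}{\sqrt{\Theta\kappa_2J}}\Big(1+\frac{2k-1}{4\Theta}\Big).
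\end{equation}
Each spate is preceded by a normal period of length at least $(\kappa_2J)^{-1/2}$. Switching times are rounded to multiples of a fixed number of ripple periods. Starting from $\Omega_0=\Omega$, define
\begin{equation}\label{rule}
\Omega_{m+1}=\{j\in\Omega_m:\ \text{at least $k$ of the six neighbors of $j$ belong to }\Omega_m\}.
\end{equation}
This is the bootstrap percolation rule of Chalupa, Leath and Reich \cite{Chalupa}.

\begin{theorem}
Choose, in this order, $\omega\in[3,4]$ outside a certain finite set, $\delta$ sufficiently large, $A>0$ sufficiently small, and a small tolerance $\varrho>0$. There are constants $\Theta,C,c_*>0$ and an infinite arithmetic progression of spacings such that the following holds for every sufficiently large $\ell$ in it. Let $u$ solve \eqref{model}--\eqref{rain} with $\|u(0)-u_\Omega(0)\|_\infty\le J$.

(a) Let $\Omega$ be arbitrary, finite or infinite, with $|X_j(0)-\ell j|\le\varrho/2$. From the end of the $m$th spate to the start of the next one (for $m=0$, until the first one),
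\begin{equation}\label{main}
\|u(t)-u_{\Omega_m}(t)\|_\infty\le CJ^{1/2}
\end{equation}
for suitable centers with $|X_j(t)-\ell j|\le\varrho$, as long as $t\le c_*/J$. The constants and the lower bound on $\ell$ do not depend on $\Omega$.

(b) Let $\Omega$ be finite, and let all the sets $\Omega_m$ that occur be rigid. There is $\varrho'>0$, independent of $\ell$, such that if $|X_j(0)-\ell j|\le\varrho'$, then \eqref{main} holds without any time limit, however long the normal periods are. The centers stay within $\varrho$ of a moving Euclidean copy of $\ell\Omega_m$. In particular, without spates, every rigid cluster persists forever. Here $\varrho'$ and the lower bound on $\ell$ may depend on $\Omega$.
\end{theorem}

The time allowed in (a) accommodates a number of spates of order $J^{-1/2}$, which is exponentially large in $\ell$.

We now apply the theorem to regime shifts. Take $k=5$ and $\Omega=\mathsf H_n$. Boundary gaps have three or four neighbors and interior gaps have six, so successive spates produce
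\[
\mathsf H_n\to \mathsf H_{n-1}\to\dots\to \mathsf H_1\to \mathsf H_0\to\emptyset .
\]
The system reaches uniform vegetation after exactly $n+1$ identical spates. Every intermediate state is stable, and the shift halts there permanently if the spates cease. This is a gradual regime shift with an arbitrarily large number of stages.

Part (a) also classifies the response of extended patterns. The perfect lattice is unchanged for every $k$. For $k=6$, a single missing gap grows into a hexagon of $1+3m(m+1)$ missing gaps after $m$ spates. Thus the same rainfall that spares a perfect pattern erodes an imperfect one, which is the contrast seen in Fig.~4B,C of Ref.~\cite{ZMB}. For $k=5$, one missing gap is harmless, but two adjacent ones spread without bound, because the third vertex of any triangle with two vacancies is removed. For $k=4$, a finite hole stays inside any lattice hexagon containing it, because a site outside the hexagon has at most two neighbors in it. Every finite cluster still disappears, because it has an extreme site with at most three neighbors. For $k\le3$, the clusters $\mathsf H_n$ with $n\ge1$ are immune.

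\section{Discussion}
The theorem turns the cascade proposed in Ref.~\cite{ZMB} into a proved property of the model and gives its law. It rests on three effects.
\hfill\break\noindent
\emph{Binding} -- for large $\delta$ the static water halo of a gap decays monotonically. Under a ripple, the gap also emits a damped water wave. Biomass cannot follow fast oscillations, so it screens the wave less effectively than it screens the halo. The wave therefore dominates at long range and defines preferred distances.
\hfill\break\noindent
\emph{Cooperation} -- a gap drifts toward the places where it grows best. At a preferred distance, each neighbor therefore delays its death, by the same amount.
\hfill\break\noindent
\emph{Timing} -- near the fold, the survival time of a gap in a spate is set by its number of neighbors. Deaths occur too late in the spate to affect other gaps before it ends, so one spate performs one step of \eqref{rule}.

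Several ingredients have precedents. Reduction to equations for weakly interacting pulses is classical \cite{Ei,Zelik}, and the balance that fixes the gap radius is that of activator--inhibitor droplets \cite{Ohta,Muratov}. Localization by temporal forcing was found, through a different mechanism, for traveling waves \cite{Crawford}, and wave-mediated clusters occur in systems of vibrated drops \cite{Li}. In weakly coupled lattice equations, folds are known to depend on the local arrangement of active sites \cite{Taylor,Bramburger}. There the lattice is imposed, whereas here it forms by itself in a homogeneous medium.

The result has definite limits. First, we do not estimate how large $\delta$ must be, so we make no claim for the value $\delta=125$ of Ref.~\cite{ZMB}. Our regime lies near a rainfall of 166~mm/yr, above the 102~mm/yr used there, and its binding mechanism differs from the static one behind their bifurcation diagram. Second, the gaps are far apart, and the spates are correspondingly weak and finely tuned. Third, stability means permanent confinement near $u_\Omega$, and we do not exclude a slow drift of the whole cluster. Finally, we do not treat the birth of gaps in droughts.

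The argument of the next section uses only the properties of one gap listed in Propositions~\ref{p1} and \ref{p2}. It therefore applies to other reaction--diffusion systems whose localized states have these properties.

\section{Model Analysis}
Put $\langle x\rangle=(1+|x|^2/\delta)^{1/2}$, $\|v\|_\sigma=\sup e^{\sigma\langle x\rangle}|v|$ and $\sigma_0=1.8$. Let $\mathcal C_\sigma$ be the space of continuous $v$ with $e^{\sigma\langle x\rangle}v\to0$ at infinity. Let $T$ be a multiple of $2\pi/\omega$, and let $\Phi$ be the time-$T$ map for $v=u-\bar u$ at $\tilde p=0$. We write $\av{\cdot}$ for a time average and $Q=F'(\bar u+V)-F'(\bar u)$. Standard facts on analytic semigroups and center manifolds are used as in Ref.~\cite{Henry}. The following two propositions are proved in the appendices, with $\omega,\delta,A$ chosen as in the theorem.

\begin{proposition}\label{p1}
There are $p_A$, $\bar u$ and a radial periodic gap $V\in\mathcal C_{\sigma_0}$, of radius $R\asymp(\delta/\ln\delta)^{1/3}$, with these properties.

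(i) On $\mathcal C_\sigma$, $|\sigma|\le\sigma_0$, the spectrum of $D\Phi(0)$ lies inside the unit circle. So does that of $D\Phi(V)$, apart from a semisimple triple eigenvalue $1$.

(ii) There is a smooth, locally invariant curve of radial functions $V_\alpha\in\mathcal C_{\sigma_0}$, with $V_0=V(0,\cdot)$, on which $\Phi$ acts as $\alpha\mapsto\alpha-T\kappa_2\alpha^2+O(\alpha^3)$, with $\kappa_2>0$. The periodic adjoint solutions $\psi_0,\psi_1,\psi_2$ dual to $\partial_\alpha V_\alpha,-\partial_1V,-\partial_2V$ are $O(e^{-\sigma_0\langle x\rangle})$, and $\kappa_1=-\av{\int\psi_0\cdot Q\,\partial_p\bar u\,dx}>0$.

(iii) For small $\alpha<0$, the orbit of $V_\alpha$ tends to $0$ in $\mathcal C_{\sigma_0}$.
\end{proposition}

\begin{proposition}\label{p2}
For $n=0,1$, let $\mathcal I_n(r)=\av{\int\psi_n\cdot Q\,V(t,x-(r,0))\,dx}$. As $r\to\infty$,
\[
\mathcal I_n(r)=r^{-1/2}\big(\re[C_ne^{-\mu r}]+o(e^{-r\re\mu})\big),
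\]
where $\sigma_0<\sqrt\delta\re\mu<1.2\,\sigma_0$ and $C_0\ne0$. As $A\to0$ and then $\delta\to\infty$, $C_1/(\mu RC_0)$ tends to $1$ and $\arg\mu$ tends to a limit in $(0,\pi/2)$.
\end{proposition}

In the rest of this section $\omega,\delta,A$ are fixed and $\ell\to\infty$.

\emph{The spacing.} We take those $\ell$ for which $C_1e^{-\mu\ell}$ is a positive multiple of $i$. They form a progression of step $2\pi/\im\mu$. Then $C_0e^{-\mu\ell}$ has nearly the argument of $i/\mu$, and $\re(i/\mu)>0$. Hence $J:=\ell^{-1/2}\re[C_0e^{-\mu\ell}]$ is positive, and for bounded $y$,
\begin{equation}\label{bond}
\mathcal I_0(\ell+y)=J\big(1+O(y)+o(1)\big),\qquad \mathcal I_1(\ell+y)=J\big(W'(y)+o(1)\big).
\end{equation}
Here $W(0)=0$ and $W'(y)$ is a positive multiple of $e^{-y\re\mu}\sin(y\im\mu)$, so $W''(0)>0$. With $\eps=e^{-\sigma_0\ell/\sqrt\delta}$ we have $\eps^{6/5}\ll J\ll\eps$.

\emph{Splitting the solution.} We write $u=u_{\rm b}+\sum_jv_j$. The background $u_{\rm b}=\bar u+z$ is an exact solution of \eqref{model} close to $\bar u$, and
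\begin{align*}
\partial_tv_j&=\D\Delta v_j+F(u_{\rm b}+v_j)-F(u_{\rm b})+\mathbf 1_jE,\\
E&=F\Big(u_{\rm b}+\sum_iv_i\Big)-F(u_{\rm b})-\sum_i\big[F(u_{\rm b}+v_i)-F(u_{\rm b})\big].
\end{align*}
Here $\mathbf 1_j$ is the indicator of the Voronoi cell of $X_j$, updated at each multiple of $T$. Summing these equations recovers \eqref{model}. The initial perturbation is placed in $z$. By stability of $\bar u$, if $z(t_0)=O(\eps)$ and $\tilde p$ is constant after $t_0$, then
\begin{equation}\label{back}
z=\tilde p\,\partial_p\bar u+O(J^2)+O(\eps e^{-\gamma_1(t-t_0)}),\qquad\gamma_1>0 .
\end{equation}

Norms of $v_j$ are centered at $X_j$. We argue by induction over steps of length $T$, assuming that the $\|v_j\|_{\sigma_0}$ are bounded and that the centers are within $\varrho$ of a copy of the lattice. Let $d_1\le d_2$ be the distances from $x$ to the two nearest centers, so that $d_1+d_2\ge\ell-1$. Then
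\[
|E|\le C\sum_{i\neq j}|v_i||v_j|\le C(1+d_2/\ell)^2e^{-\sigma_0(d_1+d_2)/\sqrt\delta}.
\]
Thus $v_j$ solves the single-gap equation about $\bar u$ with a forcing $G_j=\mathbf 1_jE+O(|z||v_j|)$ that satisfies
\begin{equation}\label{force}
\|G_j\|_0\le C\eps,\qquad \|G_j\|_{\sigma_0}\le C\eps^{1/2}.
\end{equation}

At multiples of $T$, write $v_j=V_{\alpha_j}(x-X_j)+r_j$, with $r_j$ annihilated by the three translated adjoint solutions. Choose $T$ so that $D\Phi(V)$ contracts such functions by a factor $4$ in both norms. A superscript $+$ denotes the value after one step. While $|\alpha_j|$ is below a small constant, Duhamel's formula gives $\|r_j^+\|\le\frac12\|r_j\|+C\|G_j\|$ in each norm. Hence $r_j$ obeys bounds of the form \eqref{force}. It also gives
\begin{equation}\label{proj}
\begin{aligned}
\alpha_j^+-\alpha_j&=-T\kappa_2\alpha_j^2+\int_0^T\!\!\int\psi_0\cdot G_j+O(|\alpha_j|^3+|\alpha_j|\eps+\eps^2),\\
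X_j^+-X_j&=\int_0^T\!\!\int(\psi_1,\psi_2)\cdot G_j+O(|\alpha_j|\eps+\eps^2).
\end{aligned}
\end{equation}

\emph{The death of a gap.} We call a gap \emph{intact} if $|\alpha_j|\le\eps^{1/4}$. Suppose that $\alpha_j$ falls below $-\eps^{1/4}$. By \eqref{proj}, it reaches a fixed small negative value in $O(\eps^{-1/4})$ steps, while $X_j$ moves by $O(\eps^{3/4})$. We then freeze $X_j$. By Proposition~\ref{p1}(iii) and continuous dependence, $v_j$ enters a small neighborhood of $0$ in a bounded number of further steps. After $O(\ell)$ more steps it obeys bounds of the form \eqref{force}, and we call the gap \emph{dead}. The whole process takes time $O(\eps^{-1/4})=o(J^{-1/2})$, and $\|v_j\|_{\sigma_0}$ stays bounded throughout. At the end of each spate we add the dead components to $z$. Their sum is $O(\eps)$, so \eqref{back} remains valid.

\emph{Equations for the intact gaps.} In the cell of $j$,
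\[
E=[F'(u_{\rm b}+v_j)-F'(u_{\rm b})]\sum_{i\ne j}v_i+O\Big(\big(\sum_{i\ne j}|v_i|\big)^2\Big).
\]
We insert this in \eqref{proj} and use the decay of $\psi_n$. The quadratic term contributes $O(\eps^{3/2})$, up to a power of $\ell$. So do the gaps that are not neighbors of $j$, and so does the extension of the integral from the cell to the plane. Replacing $u_{\rm b}$ by $\bar u$, intact components by translates of $V$, and dead ones by $0$ costs $O(\eps^{5/4})$. Using \eqref{back} and radial symmetry, we obtain
\begin{equation}\label{red}
\begin{aligned}
(\alpha_j^+-\alpha_j)/T&=-\kappa_2\alpha_j^2-\kappa_1\tilde p+\sum_i\mathcal I_0(|X_i-X_j|)+O(|\alpha_j|^3)+o(J),\\
(X_j^+-X_j)/T&=\sum_i\mathcal I_1(|X_i-X_j|)\frac{X_i-X_j}{|X_i-X_j|}+o(J),
\end{aligned}
\end{equation}
with sums over the intact neighbors. Two transient terms are omitted here. The transient in \eqref{back} contributes $O(\eps)$ in total after each switch. Each of the at most six neighbors contributes $O(\eps)$ per step while it is dying, and so $O(\eps^{3/4})$ in total. Both totals are $o(J^{1/2})$.

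\emph{One cycle.} Put $\alpha_j=(J/\kappa_2)^{1/2}y_j$ and $\tau=(\kappa_2J)^{1/2}t$, and let $n_j$ be the number of intact neighbors. By \eqref{bond}, the first equation of \eqref{red} is an Euler scheme, with vanishing step, for
\[
dy_j/d\tau=n_j-\kappa_1\tilde p/J-y_j^2+O(\varrho)+o(1)(1+y_j^2),
\]
with additional jumps of total size $o(1)$. Under normal conditions the right side is close to $\Theta^4+n_j-y_j^2$. Any $y_j\in[-\Theta^2/2,2\Theta^2]$, including the initial value $0$, therefore enters $[\Theta^2/2,2\Theta^2]$ before $\tau=1$ and stays there.

During a spate, put $y_j=\sqrt\Theta\cot\vartheta_j$ and $\tau'=\sqrt\Theta\,\tau$, measured from its start. Then
\[
d\vartheta_j/d\tau'=1-\Theta^{-1}\big(n_j+O(\varrho)\big)\sin^2\vartheta_j+o(1),\qquad 0<\vartheta_j(0)\le2\Theta^{-3/2}.
\]
A gap ceases to be intact when $\vartheta_j=\pi-o(1)$. Since $\vartheta_j=\tau'+O(1/\Theta)$, this happens to no gap before $\tau'=\pi-O(1/\Theta)$. From then on $\sin^2\vartheta_j=O(\Theta^{-2})$, so later changes of $n_j$ are negligible. Integration gives, for intact gaps and $\tau'=\pi+O(1/\Theta)$,
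\[
\vartheta_j=\tau'-\frac{\pi}{2\Theta}\big(n_j(0)+O(\varrho)\big)+O(\Theta^{-3/2}).
\]
By \eqref{tk}, the spate ends at $\tau'=\pi+\frac{\pi}{2\Theta}(k-\frac12)$. Take $\varrho$ small and $\Theta$ large. If $n_j(0)\le k-1$, the gap ceases to be intact at least $\pi/8\Theta$ before the end, and so it is dead by then. If $n_j(0)\ge k$, it ends the spate with $\vartheta_j\le\pi-\pi/8\Theta$. Then $y_j\ge-3\Theta^{3/2}>-\Theta^2/2$, and the gap recovers. This proves \eqref{rule}. The surviving gaps have $\alpha_j=O(J^{1/2})$, which gives \eqref{main}.

\emph{The positions.} By \eqref{red}, the centers move with speed $O(J)$. Up to time $c_*/J$, the transients add $O(\eps J^{-1/2}+\eps^{3/4})=o(1)$ to their displacement. This closes the induction for small $c_*$ and proves (a).

For (b), let $\mathcal E=\sum W(|X_i-X_j|-\ell)$, summed over neighboring pairs in $\Omega_m$. Between removals, \eqref{bond} and \eqref{red} give
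\[
X^+-X=-TJ\big(\nabla\mathcal E+o(1)\big).
\]
The background transients amount to $o(J)$ per unit time over each cycle and can be included in the error. Let $D$ be the least-squares distance of $X$ from the Euclidean copies of $\ell\Omega_m$. Rigidity and $W''(0)>0$ make the Hessian of $\mathcal E$ positive definite transversally to these copies. This Hessian does not depend on $\ell$, and the third derivatives are bounded uniformly in $\ell$. Hence $\mathcal E\asymp D^2$ and $|\nabla\mathcal E|\asymp D$ for small $D$. So $\mathcal E$ decreases unless $D=o(1)$, and $D$ never exceeds a constant times its starting value, plus $o(1)$. There are finitely many removals, and none increases $D$ by more than $o(1)$. A sufficiently small $\varrho'$ therefore keeps $D\le\varrho$ for all time. This proves the theorem. \qed

\section{Parameter Estimations}
The appendices use a few strict inequalities, which we check here by direct arithmetic. Let $u_*=(b_*,w_*)$ be the Maxwell state, defined by $f(b_*,w_*)=0$ and $\int_0^{b_*}f(b,w_*)\,db=0$. These conditions give
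\[
18\eta^2b_*^2-15(\eta^2-2\eta)b_*-10(2\eta-1)=0,
\]
so $b_*\approx0.7023$ and $\lambda w_*\approx0.3817$. The function $f(\cdot,w_*)$ is bistable, with $f_b<-0.6$ at $0$ and at $b_*$. Write
\[
F'(u_*)=\begin{pmatrix}-a&c_1\\-c_2&-d\end{pmatrix},\qquad c=c_1c_2,\qquad m(s)=s+d+\frac{c}{s+a}.
\]
With $g_0(b)=(1-b)^{-1}-2\eta(1+\eta b)^{-1}$, we have
\[
a=b_*g_0(b_*)\approx1.033,\qquad d=h(b_*)\approx3.551,\qquad c=b_*h'(b_*)\approx5.868 .
\]
The corresponding rainfall is $p_*=w_*d\approx2.965$, or 166~mm/yr. A gap is a net source of water, of strength $S=w_*(d-\nu)>0$. Also $\re m(s)\ge3.5$ whenever $\re s\ge-0.05$.

For $3\le\omega\le4$, $m(i\omega)$ lies in $[3.9,4.16]+i[1.25,2.63]$. For $\omega'\ge6$, we have $\re m(i\omega')>3.55$ and $\im m(i\omega')>5.04$. Finally, $m(0)\approx9.23$. Therefore
\begin{equation}\label{rates}
1.97<\re\sqrt{m(i\omega)}<2.14,\qquad \re\sqrt{m(in\omega)}>2.2\quad(n\in\mathbb Z,\ n\ne\pm1).
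\end{equation}

Let $P(w)$ be the rainfall that sustains uniform vegetation with water content $w$. Along this branch $P'=h+h'/g_0$, so $P'(w_*)=m(0)$. At $b_*$ we have $h'\approx8.355$, $h''\approx20.22$, $g_0\approx1.471$ and $g_0'\approx13.06$. The $b$-derivative of $P'$ is thus $h'+h''/g_0-h'g_0'/g_0^2\approx-28$. Hence
\begin{equation}\label{nondeg}
P''(w_*)\ne0,\qquad m'(0)=1-c/a^2\ne0 .
\end{equation}

\appendix
\section{The single gap}
We prove Proposition~\ref{p1}, taking $A=0$ until the last step.

Let $B(y)$ be the increasing front with $B''+f(B,w_*)=0$ that joins $0$ to $b_*$. The operator $\mathcal H=\partial_y^2+f_b(B,w_*)$ has the simple top eigenvalue $0$, with eigenfunction $B'$. Fix $\gamma\in(0,0.05)$ smaller than its spectral gap, and put
\[
\chi=\frac{\int f_w(B,w_*)B'\,dy}{\int B'^2dy}>0,\qquad R_0=\Big(\frac{6\delta}{\chi S\ln\delta}\Big)^{1/3}.
\]
We consider radii $R_{\min}\le R\le2R_0$, with $R_{\min}$ a large constant. Constants are independent of $R$ and $\delta$ unless stated otherwise.

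In polar coordinates $(r,\theta)$, let $B_R=B(r-R)$ and $Z=B'(r-R)$, both cut off smoothly in $r<R/2$. Put $Z_n=Ze^{in\theta}e_1$ and $\langle v,v'\rangle=(2\pi R)^{-1}\int v\cdot\overline{v'}\,dx$. We use the envelopes $\Gamma=\min(1,e^{-c_0(r-R)})$ and $\Gamma_{\!f}=e^{-c_0|r-R|}$, where the small constant $c_0$ may decrease from line to line.

\subsection*{Linear estimates}
Let $|\sigma|\le\sigma_0$, and let $s$ lie in a bounded part of $\re s\ge-\gamma$. Large $s$ in this half-plane cause no difficulty, because the operators below are bounded perturbations of $\D\Delta$ and hence sectorial uniformly in $\delta$. For $G=(G_1,G_2)$, define
\[
[G]=\big\|(3.5-\delta\Delta)^{-1}\big(|G_2|+(\tfrac12-\Delta)^{-1}|G_1|\big)\big\|_\sigma,\qquad \|G\|_\#=\|G_1\|_\sigma+[G].
\]
Both resolvents have positive kernels and are uniformly bounded on $\mathcal C_\sigma$, since $\sigma_0^2<3.5$. The kernel of the first has a logarithmic singularity, which gives
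\[
[\Gamma]\le CR^2\ln\delta/\delta\le C/R,\qquad [\Gamma_{\!f}]\le CR\ln\delta/\delta\le C/R^2 .
\]

Let $L_*=\D\Delta+F'(u_*)$ and $(s-L_*)v=G$. Eliminating $v_1$ gives
\[
(m(s)-\delta\Delta)v_2=\tilde G-\frac{c}{s+a}(s+a-\Delta)^{-1}\Delta v_2,\qquad \tilde G=G_2-c_2(s+a-\Delta)^{-1}G_1,
\]
and also $\delta\Delta v_2=-\tilde G+O(\|v_2\|_\sigma)$ in $\mathcal C_\sigma$. As $\re m(s)\ge3.5$, it follows that
\begin{equation}\label{W}
v_2=(m(s)-\delta\Delta)^{-1}\tilde G+O([G]/\delta),\qquad \|v_2\|_\sigma\le C[G].
\end{equation}
In particular, uniform states near $u_*$ are exponentially stable in these norms, uniformly in $\delta$. The same estimate applies to bounded functions that do not decay.

\begin{lemma}
Let $U=(B_R,w_*)+O(1/R)$ be radial with a limit at infinity, and let $L=\D\Delta+F'(U)$. In the angular mode $n$, with $|n|/R$ bounded, the problem
\[
(s-L)v=G+\varkappa Z_n,\qquad\langle v,Z_n\rangle=0
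\]
has a unique solution $(v,\varkappa)$, and $\|v\|_\sigma+|\varkappa|\le C\|G\|_\#$.
\end{lemma}
\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the bound. Otherwise there is a sequence with $R\to\infty$, $\|v\|_\sigma+|\varkappa|=1$ and $\|G\|_\#\to0$. Since $L-L_*=O(\Gamma+1/R)$, \eqref{W} gives $\|v_2\|_\sigma\to0$. In the variable $y=r-R$, a subsequence of the radial profiles of $v_1$ converges locally to a bounded solution of
\[
(s+q^2-\mathcal H)v_1=\varkappa B',\qquad\textstyle\int v_1B'\,dy=0,
\]
where $q=\lim n/R$. Testing with $B'$ gives $\varkappa=0$, and the spectral gap gives $v_1=0$. Outside a fixed neighborhood of the front, $\re(s-f_b)$ has a positive lower bound. The maximum principle for $|v_1|$ then gives $\|v_1\|_\sigma\to0$, a contradiction.
\end{proof}

We record three consequences. First, if $|G|\le\Gamma+\epsilon e^{-\sigma\langle x\rangle}$ with $\epsilon\le1$, then \eqref{W} and the maximum principle give
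\begin{equation}\label{point}
|v_2|\le C(\epsilon+R^{-1})e^{-\sigma\langle x\rangle},\qquad |v_1|\le C\Gamma+C(\epsilon+R^{-1})e^{-\sigma\langle x\rangle}.
\end{equation}
Second, testing the equation with $Z_n$ and using \eqref{W} gives
\begin{equation}\label{kappa}
-\varkappa=\frac{\langle G,Z_n\rangle}{\langle Z_n,Z_n\rangle}+O\big([G]+\|G_1\|_\sigma/R\big).
\end{equation}
Third, $\|LZ_n+(n/R)^2Z_n\|_\#=O(1/R)$. So the solution of $(s-L)v=E_n(s)Z_n$ with $\langle v-Z_n,Z_n\rangle=0$ satisfies
\begin{equation}\label{evans}
v=Z_n+O(1/R),\qquad E_n(s)=s+n^2/R^2+O(1/R).
\end{equation}
The function $E_n$ is holomorphic, and its zeros are the eigenvalues in mode $n$, with their algebraic multiplicities. By Rouch\'e's theorem, each of the modes $n=0,\pm1$ has exactly one eigenvalue with $\re s\ge-\gamma$. Away from the zeros of $E_n$, the resolvent $(s-L)^{-1}$ also obeys \eqref{point}.

\subsection*{The fold}
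Let $p=p_*+O(1/R_0)$, and let $\bar u$ be the uniform state near $u_*$. The approximation $U_{\rm app}=\bar u-(b_*-B_R)e_1$ has a residual that is $O(1/R)$ in $\|\cdot\|_\#$. The Lemma and the contraction principle give $U=U_R$ and a number $g=g(R,p)$ with
\begin{equation}\label{LS}
\D\Delta U+F(U)+pe_2=-gZ_0,\qquad\langle U-U_{\rm app},Z_0\rangle=0,
\end{equation}
and $\|U-U_{\rm app}\|_{\sigma_0}+|g|\le C/R$. Differentiating in $R$ and applying the Lemma again gives $\partial_RU=-Z_0+O(1/R)$ and $\partial_Rg=O(1/R)$.

Testing \eqref{LS} with $Z_0$ gives $g=-1/R-\chi(w-w_*)+O(R^{-2})$, where $w$ is averaged over the front with the weight $f_wZ\ge0$. To find $w$, we apply \eqref{W} with $s=0$ to $U-\bar u$. Its source is $N_{\rm in}\mathbf 1_{r<R}+O(\Gamma_{\!f}+\Gamma/R+R^{-2})$, where
\[
N_{\rm in}=(-ab_*,\ S-c_2b_*).
\]
The corresponding $\tilde G$ is $S\mathbf 1_{r<R}$, up to errors of the same kind. Hence
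\[
w-w_*=\frac{p-p_*}{m(0)}+S\,(m(0)-\delta\Delta)^{-1}\mathbf 1_{r<R}+O(R^{-2}).
\]
The middle term is positive. For $R\asymp R_0$ it equals $(1+o(1))SR^2\ln\delta/(12\delta)$ at the front, because $\ln(\sqrt\delta/R)\sim\frac16\ln\delta$. With $\hat R=R/R_0$ and $\hat p=R_0\chi(p_*-p)/m(0)$, we obtain, as $\delta\to\infty$,
\begin{equation}\label{g}
R_0\,g\to\hat p-1/\hat R-\hat R^2/2,
\end{equation}
locally uniformly for $0<\hat R\le2$.

To control derivatives, we rescale $x$ by $\hat R$. This fixes the front at radius $R_0$ and multiplies the reaction terms by $\hat R^2$. All $(\hat R,\hat p)$-derivatives of the residual are then $O(1/R_0)$ in $\|\cdot\|_\#$, and the parameters enter the linear problem only through bounded coefficients. Implicit differentiation bounds $R_0g$ in $C^3$, so \eqref{g} holds in $C^2$.

There is therefore a point $(R_F,p_F)$, with $(\hat R,\hat p)\to(1,3/2)$, at which
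\[
g=\partial_Rg=0,\qquad\partial_R^2g<0,\qquad\partial_pg<0 .
\]
Moreover, $g(R,p_F)<0$ for $R_{\min}\le R<R_F$. For small $\hat R$ this follows from the positivity of the middle term above, and otherwise from \eqref{g}.

\subsection*{The spectrum at the fold}
At the fold, $\partial_RU$ and $e^{\pm i\theta}\partial_rU$ are null vectors of $L$. They account for the modes $n=0,\pm1$. Suppose that a mode $|n|\ge2$ has an eigenvalue with $\re s\ge0$ and eigenfunction $v$. If $|n|/R$ is large, then $n^2/r^2-f_b$ has a positive lower bound, so $\|v_1\|_0\le C\|v_2\|_0$. This contradicts the bound $\|v_2\|_0\le C\|v\|_0/R$ from \eqref{W}. We may therefore use \eqref{evans} and take $v=Z_n+O(1/R)$.

Now \eqref{W} gives $v_2=O(R^{-2})$, and the maximum principle gives $v_1=O(\Gamma_{\!f}+R^{-2})$. The source $(L-L_*)v$ is thus $O(\Gamma_{\!f})+O(R^{-2}\Gamma+R^{-3})$. The second part contributes $O(R^{-3})$ to $v_2$. In a mode $n\ne0$, the kernel of $(m(s)-\delta\Delta)^{-1}$, with respect to $r\,dr$, is at most $1/(2|n|\delta)$ in modulus. So the first part contributes $O(R/\delta)$. Hence $v_2=o(R^{-2})$. The same bounds hold for the translation mode, whose profile is $v^{\rm t}=\partial_rU$.

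Apply Green's identity to the biomass equations for the radial profiles $v_1$ and $v_1^{\rm t}$, with a cutoff to $|r-R|<R/2$. The terms containing $v_2$ and $v_2^{\rm t}$ are $o(R^{-2})$, and the cutoff terms are $O(R^{-4})$. This leaves
\[
s\,(1+o(1))+(n^2-1)R^{-2}(1+o(1))=o(R^{-2}),
\]
so $\re s<0$, a contradiction.

This proves (i) at $A=0$. It holds for every weight, since the essential spectrum is that of the uniform state and the eigenfunctions decay by \eqref{W}. The case $\sigma=-\sigma_0$, with interior regularity, gives the decay of the adjoint modes.

At $s=0$, the Lemma gives $\int\psi_n\cdot G=-\varkappa\int\psi_n\cdot Z_n$. Applying \eqref{kappa} with $G$ equal to the null vectors shows that $\int\psi_n\cdot Z_n=-1+o(1)$ for $n=0,1$. Differentiating \eqref{LS} and pairing with $\psi_0$ now gives $\kappa_2=-\frac12(1+o(1))\partial_R^2g>0$ and $\kappa_1=-(1+o(1))\partial_pg>0$. The center manifold theorem gives (ii), with $V_\alpha=U_{R_F+\alpha}-\bar u+O(\alpha^2)$.

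\subsection*{The disappearance of the gap}
We work at $p=p_F$ with radial functions and the norm $\|\cdot\|_0$. By \eqref{evans}, the linearization at $U_R$ has one eigenvalue $O(1/R)$, with eigenvector $Z_0+O(1/R)$. Its resolvent is uniformly bounded on $\re s=-\gamma$. So there is a time $T_1$, independent of $R$ and $\delta$, over which the complementary spectral subspace is contracted by a factor $4$.

Write $u=U_R+v$, with $v$ in that subspace. The difference $u-U_R$ solves the linearized equation with the source $-gZ_0$ and a quadratic remainder. Since $\partial_RU=-Z_0+O(1/R)$, a step of length $T_1$ gives
\[
R^+=R+T_1g+O(|g|/R+\|v\|_0^2),\qquad \|v^+\|_0\le\tfrac12\|v\|_0+C|g|/R .
\]
In one step $g$ changes by a factor $1+O(1/R)$. Starting from $\bar u+V_\alpha$ with small $\alpha<0$, we have $\|v\|_0\le C_\delta|g|$, and $g$ is as small as we wish. By induction, $\|v\|_0\le(C_\delta(2/3)^n+C/R)|g|$ after $n$ steps, and $R$ decreases at each step. So $R$ reaches $R_{\min}$ in finite time. At that time, which we now call $t=0$, $u$ is within $C/R_{\min}$ of $(B_R,w_*)$.

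Let $\tilde u$ be the solution with initial value $u+(b_*-B_R)e_1$. It is close to $\bar u$ and converges to it at a rate independent of $\delta$. The operator $e^{\delta t\Delta}$ maps integrable functions to functions of size $O(1/\delta t)$. By Gronwall's inequality, the water components of $u$ and $\tilde u$ therefore differ by $o(1)$ on any fixed time interval, as $\delta\to\infty$. On such an interval,
\[
|w-w_*|\le Ce^{-\gamma t/2}/R_{\min}+o(1).
\]

We can now compare $b$ with the Fife--McLeod subsolutions $B(x\cdot e-M(t))-q\,e^{-\gamma't}$ \cite{Fife}. Here $e$ is a unit vector, $q=O(1/R_{\min})$, $\gamma'>0$ is small, and $M(t)$ increases to a finite limit $M$. Using all directions $e$ gives
\[
b\ge B(r-M)-q\,e^{-\gamma't}-o(1).
\]
The function $B(r-M)$ is a maximum of planar steady states of $\partial_tb=\Delta b+f(b,w_*)$. The solution of this scalar equation that starts from it therefore increases to a radial steady state with values in $[0,b_*]$ and limit $b_*$. For such a state, $\frac12b_r^2+\int_{b_*}^bf$ has derivative $-b_r^2/r$. It is nonpositive at $r=0$ and vanishes at infinity, so the state is identically $b_*$.

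Comparison with this solution from a late time onward, together with a spatially constant supersolution, brings $u$ within $C/R_{\min}$ of $\bar u$ in a time independent of $\delta$. Hence $u\to\bar u$ uniformly. Then $u-\bar u$ solves a linear equation whose coefficients tend to $F'(\bar u)$, so it also decays in $\mathcal C_{\sigma_0}$. This proves (iii).

Finally, we fix $\delta$ and turn on $A$. The nondegenerate fold, the spectral gap and the center manifold of $\Phi$ persist for small $A$, and the translation eigenvalues remain equal to $1$ by symmetry. Property (iii) persists because it need only be checked on a compact fundamental interval of $\alpha$, and the basin of $\bar u$ is open. \qed

\section{The interaction of two gaps}
We prove Proposition~\ref{p2}. All time dependence has period $2\pi/\omega$, and $I_n,K_n$ are the modified Bessel functions.

\subsection*{The far field}
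Let $N=F(\bar u+V)-F(\bar u)-F'(\bar u)V$. Both $N$ and $Q^{\mathsf T}\psi_n$ are $O(e^{-2\sigma_0\langle x\rangle})$. In spatial Fourier variables,
\[
\hat V(\mathbf k)=\mathcal M(-\mathbf k\cdot\mathbf k)^{-1}\hat N(\mathbf k),\qquad \mathcal M(\zeta)=\partial_t-\zeta\D-F'(\bar u(t)),
\]
where $\mathcal M$ acts on periodic functions of $t$.

Consider the parabolic region $\re\sqrt\zeta\le2.17/\sqrt\delta$. At $A=0$, $\mathcal M$ is singular on the $n$th harmonic when
\[
\delta\zeta=in\omega+d+\frac{c}{in\omega+a-\zeta},
\]
with $a,c,d$ evaluated at $\bar u=u_*+o(1)$. The last term is bounded in the region. So $\re\delta\zeta$ is bounded below, which confines $\delta\zeta$ to a bounded set, and $\delta\zeta=m(in\omega)+o(1)$. By \eqref{rates}, the only singular points are two simple poles, with $n=\pm1$. Away from them $\mathcal M^{-1}$ is bounded, because both diagonal entries of its $n$th block diverge as $|n|+|\zeta|\to\infty$ in the region.

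These facts persist for small $A$. Call the poles $\mu^2$ and $\bar\mu^2$. Then $\sqrt\delta\,\mu$ is close to $\sqrt{m(i\omega)}$, which gives the assertions about $\mu$. Let $\phi(t)$ and $\phi^*(t)$ be null vectors of $\mathcal M(\mu^2)$ and of its transpose.

Write $\mathcal I_n$ as a Fourier integral and subtract the two pole terms. In the remainder we can shift the contour by $2.17i/\sqrt\delta$, and Plancherel's theorem bounds it by $Ce^{-2.17r/\sqrt\delta}$. The pole at $\mu^2$ contributes to $V$ the convolution of $K_0(\mu|x|)$ with $\phi\av{\phi^*\cdot N}/(2\pi\av{\phi^*\cdot\D\phi})$. As $r\to\infty$,
\[
K_0(\mu|x-(r,0)|)/K_0(\mu r)\to e^{\mu|x|\cos\theta}=I_0(\mu|x|)+2I_1(\mu|x|)\cos\theta+\cdots .
\]
The sources decay faster than $e^{-|x|\re\mu}$, so we may pass to the limit under the integrals. This gives the stated form of $\mathcal I_n$, with
\[
C_0=c'\mathcal A\,I_0(\mu R)\,\beta_0,\qquad C_1=2c'\mathcal A\,I_1(\mu R)\,\beta_1,\qquad c'\ne0 .
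\]
Here
\[
\mathcal A=\av{\textstyle\int\phi^*\cdot N\,I_0(\mu|x|)\,dx},\qquad
\beta_n=\av{\textstyle\int\psi_n\cdot Q\phi\,H_n\,dx},\qquad H_n=\frac{I_n(\mu|x|)}{I_n(\mu R)}\cos n\theta .
\]
Since $\mu R\to0$, we have $2I_1(\mu R)/I_0(\mu R)\sim\mu R$. It remains to show that $\mathcal A\ne0$, $\beta_0\neq0$ and $\beta_1/\beta_0\to1$.

\subsection*{Expansion in the ripple}
The quantities $\mathcal A$ and $\beta_n$ vanish at $A=0$, as averages of $e^{\pm i\omega t}$. We compute their first-order coefficients in $A$ and then let $\delta\to\infty$. First-order coefficients carry a superscript $(1)$, and unmarked quantities are now taken at $A=0$. The symmetry $(A,t)\mapsto(-A,t+\pi/\omega)$ shows that $p_A$ and $\mu$ have no first-order term, and that the first-order term $U^{(1)}$ of $\bar u+V$ has zero mean.

Put $s=i\omega$, $\xi(s)=(c_1/(s+a),1)$ and $\xi^*(s)=(-c_2/(s+a),1)$. As $\delta\to\infty$,
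\[
\phi\to e^{st}\xi(s),\qquad\phi^*\to e^{-st}\xi^*(s),\qquad\bar u^{(1)}\to\re[e^{st}\xi(s)/m(s)] .
\]
In the same limit, the mean of the first-order equation for $\phi$ is
\begin{equation}\label{mean}
-\big(F'(u_*)+\operatorname{diag}(0,m(s))\big)\av{\phi^{(1)}}=\frac{F''(u_*)[\xi(-s),\xi(s)]}{2m(-s)} .
\end{equation}
Its solution has the water component
\[
\av{\phi_2^{(1)}}=\frac{\xi^*(0)\cdot F''(u_*)[\xi(-s),\xi(s)]}{2m(-s)\,(m(0)-m(s))}.
\]
Differentiating $F=(0,-P(w))$ twice along the uniform branch shows that the numerator equals $-P''(w_*)$ at $s=0$. The transposed system is treated in the same way. As rational functions of $s$, the two solutions therefore satisfy
\begin{equation}\label{pole}
\av{\phi_2^{(1)}}=\frac{\varpi}{s}+O(1),\qquad\av{\phi^{*(1)}}=\frac{\varpi}{s}\,\xi^*(0)+O(1),\qquad\varpi=\frac{P''(w_*)}{2m(0)m'(0)},
\end{equation}
near $s=0$. By \eqref{nondeg}, $\varpi\ne0$.

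\emph{The emitted wave.} We have
\[
\mathcal A^{(1)}=\int\av{\phi^*\cdot N^{(1)}+\phi^{*(1)}\cdot N}\,I_0(\mu|x|)\,dx,\qquad N^{(1)}=QU^{(1)}-F''(\bar u)[\bar u^{(1)},V].
\]
By the construction of $U$ and by \eqref{point}, both $V$ and $U^{(1)}-\bar u^{(1)}$ are $O(\Gamma+R^{-1}e^{-\sigma_0\langle x\rangle})$. The functions $N$ and $N^{(1)}$ are bounded by the square of this envelope. The exterior of the gap therefore contributes $O(R+\delta/R^2)=o(R^2)$.

Inside the gap and away from the front, $V\to-b_*e_1$, $N\to N_{\rm in}$ and $U^{(1)}\to\re[e^{st}e_2/m(s)]$. So $\mathcal A^{(1)}/\pi R^2$ converges to a rational function $\mathcal A_\infty(s)$. The term containing $N^{(1)}$ is regular at $s=0$, and $\xi^*(0)\cdot N_{\rm in}=S$. By \eqref{pole}, $\mathcal A_\infty(s)=\varpi S/s+O(1)$, so $\mathcal A_\infty$ is not identically zero.

\emph{The response to the wave.} Let $v$ be the solution of $(\partial_t-L)v=Q\phi H_n$ proportional to $e^{st}$. For every $A$, the adjoint solution $\psi_n$ annihilates the range of the linearized operator on periodic functions. Subtracting the image of $v$ under this operator from $Q\phi H_n$ and expanding gives $\beta_n^{(1)}=\int\psi_n\cdot G\,dx$, with
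\[
G=\av{F''(U)[U^{(1)},\phi H_n+v]-F''(\bar u)[\bar u^{(1)},\phi H_n]+Q\phi^{(1)}H_n}.
\]
We have $|H_n|\le C(1+r/R)e^{2.16\langle x\rangle}$ and $\sqrt\delta/R^2\to0$. Hence $|Q\phi H_n|\le C\Gamma+o(1)e^{\langle x\rangle}$. By \eqref{point} with $\sigma=-1$, the same bound holds for $v$ and then for $G$, and $v_2=o(1)e^{\langle x\rangle}$. Thus $[G]\to0$, and by \eqref{kappa} only the values of $G_1$ at the front matter.

There $H_n\to\cos n\theta$. With $Y_s=(s-\mathcal H)^{-1}f_w(B,w_*)$, the local limits are
\[
\phi H_n+v\to e^{st}(Y_s,1)\cos n\theta,\qquad U^{(1)}\to\re[e^{st}(Y_s,1)/m(s)] .
\]
The terms of $G_1$ evaluated at $u_*$ cancel by the first row of \eqref{mean}. Also $\int f_b(B,w_*)B'\,dy=0$. It follows that $\beta_n^{(1)}\to-\beta_\infty(s)$ for both $n=0$ and $n=1$, where
\[
\beta_\infty(s)=\frac{K(s)}{2m(-s)}+\chi\av{\phi_2^{(1)}},\qquad
K(s)=\frac{\int f''(B,w_*)[(Y_s,1),(Y_{-s},1)]\,B'\,dy}{\int B'^2dy}.
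\]
The function $K$ is even. It is holomorphic in $|\re s|<\gamma$, except for a possible pole at $0$. Its Laurent series therefore has no $1/s$ term. By \eqref{pole}, the $1/s$ coefficient of $2m(-s)\beta_\infty(s)$ is $2m(0)\chi\varpi\ne0$. So $\beta_\infty$ is not identically zero.

The functions $\mathcal A_\infty(i\omega)$ and $\beta_\infty(i\omega)$ are analytic for $\omega>0$, so they have finitely many zeros in $[3,4]$. These zeros form the exceptional set of the theorem. For any other $\omega$, taking $\delta$ large and then $A$ small makes $\mathcal A$ and $\beta_0$ nonzero and $\beta_1/\beta_0$ arbitrarily close to $1$. \qed

\end{document}
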